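\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\di}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal surfaces in $\C P^2$ with intrinsic symmetries]
{Minimal surfaces in $\C P^2$ with one-parameter groups of intrinsic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

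\begin{abstract}
In this paper, we classify the minimal surfaces in the complex projective plane whose induced metric has a nonzero local Killing field, and we determine the complete ones. This removes the Lagrangian hypothesis from a theorem of Dorfmeister and Ma and turns their coarse classification into an exact one. The main step is to prove that every Killing field preserves the K\"ahler angle.
\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces in the complex projective plane $\C P^2$ form one of the basic integrable surface classes (see, for instance, \cite{EW, EGT, BPW, DKM}). The class contains the holomorphic curves and the minimal Lagrangian surfaces, and the K\"ahler angle $\theta$ measures where a surface lies between these two extremes.

Away from the complex points, the Gauss--Codazzi equations read
\begin{equation}\label{eq:GC}
\begin{split}
(\log p)_{z\bar z}&=q+r-2p,\\
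(\log q)_{z\bar z}&=p+r-2q,\\
\psi_{\bar z}&=0,\qquad pqr=|\psi|^2.
\end{split}
\end{equation}
Here $(p+q)\,dzd\bar z$ is the induced metric, $\cos\theta=(p-q)/(p+q)$, and $\psi\,dz^3$ is a cubic differential. The surface is Lagrangian when $p=q$. Multiplying $\psi$ by constants of modulus one produces the associated family.

A one-parameter group of isometries of the induced metric may or may not come from isometries of the ambient space. If it does, the surface is called equivariant, and such surfaces are well understood \cite{CU, BuKi, DM0}. The study of the general case goes back to Smyth \cite{Smyth}, who treated surfaces of constant mean curvature in $\R^3$. For minimal Lagrangian surfaces in $\C P^2$, Dorfmeister and Ma \cite[Theorem 6.5]{DM} gave a coarse classification: such a surface is translationally equivariant, or else its normalized potential satisfies a homogeneity condition, in which case it is called radially symmetric. Both results rest on the fact that the metric determines the modulus of the Hopf differential through the Gauss equation.

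For a general minimal surface in $\C P^2$ this argument is not available, because the metric gives only the sum $p+q$. The congruence theorem of \cite{EGT} needs the K\"ahler angle as additional data. The closest result we know which starts from the metric alone is that of Kenmotsu and Masuda \cite{KM}. They classified the minimal surfaces of constant curvature, that is, those with three independent local Killing fields.

The objective of the present paper is to classify all minimal surfaces in $\C P^2$ with one local Killing field. We assume nothing about the K\"ahler angle, and neither the metric nor the Killing field has to be complete. We prove that the Killing field always preserves the K\"ahler angle (Theorem \ref{thm:angle}). It follows that the surface is either equivariant or generated by a member of an explicit family of homogeneous potentials with three positive real exponents (Theorem \ref{thm:local}). In both cases the flow moves the surface within its associated family. We then list the complete surfaces (Theorem \ref{thm:complete}). In the Lagrangian case this shows that all entire radially symmetric immersions of \cite{DM} are complete, and it supplies a family of surfaces which the proof in \cite{DM} passes over (Remark \ref{rem:DM}).

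The invariance of the K\"ahler angle is a local statement, but our proof is global. Write the Killing field as $\partial_x$, where $z=x+iy$. We continue the surface to all of $\C$, extend $\cos\theta$ to complex values of $x$, show that the extension is bounded, and apply Liouville's theorem.

The paper is organized as follows. In Section \ref{sec:pre} we recall the loop group method, the set-up for minimal surfaces in $\C P^2$, and Wu's formula. In Section \ref{sec:cont} we show that a minimal surface can be continued as far as its metric. Section \ref{sec:angle} proves the invariance of the K\"ahler angle, and Section \ref{sec:class} contains the classification. The examples in Section \ref{sec:ex} show that for every $n\geq3$ the flow of a Killing field can move a minimal surface in $\C P^n$ out of its associated family.

\section{Preliminaries}\label{sec:pre}

Throughout, surfaces are connected and $\D\subset\C$ is a simply connected domain. The space $\C P^2$ carries the Fubini--Study metric of holomorphic sectional curvature $4$. Two maps are \emph{congruent} if they differ by an element of $PU(3)$. Harmonic maps are real analytic, and we use this freely.

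\subsection{The loop group method}

We use two twistings $\sigma$ of $G=SU(3)$. Conjugation by $\di(-1,-1,1)$ defines the symmetric space $\C P^2$. Conjugation by $\di(\epsilon^{-1},\epsilon,1)$, $\epsilon=e^{2\pi i/3}$, defines the $3$-symmetric space $Fl$ of full flags in $\C^3$. In both cases $K$ is the fixed group and $\g_j$ are the eigenspaces of $\sigma$ in $sl(3,\C)$. For $Fl$, the space $\g_{-1}$ consists of the matrices
\[
N(a_1,a_2,a_3)=\begin{pmatrix}0&0&a_1\\ a_3&0&0\\ 0&a_2&0\end{pmatrix}.
\]

The twisted loop groups $\Lambda G_\sigma\subset\Lambda G^\C_\sigma$ carry the Wiener topology. The subgroup $\Lambda^+G^\C_\sigma$ consists of the loops which extend holomorphically to $|\lambda|<1$. The subgroup $\Lambda^-_*G^\C_\sigma$ consists of those which extend to $|\lambda|>1$ with value $I$ at $\infty$. An \emph{extended frame} is a map $\F:\D\to\Lambda G_\sigma$ with $\F^{-1}\F_z=\lambda^{-1}U_{-1}+U_0$, $U_j\in\g_j$. The \emph{primitive harmonic maps} into $G/K$ are the projections of extended frames at $\lambda=1$. For $\C P^2$ these are all harmonic maps.

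Every $C\in\Lambda G^\C_\sigma$ has an Iwasawa decomposition $C=\F V_+$ with $\F\in\Lambda G_\sigma$ and $V_+\in\Lambda^+G^\C_\sigma$. It is unique, and real analytic in $C$, if $V_0=V_+|_{\lambda=0}\in K^\C$ is required to be upper triangular with positive diagonal.

\begin{theorem}[\cite{DPW}]\label{thm:DPW}
\begin{enumerate}
\item For every extended frame $\F$ on $\D$ there is a map $V_+:\D\to\Lambda^+G^\C_\sigma$ such that $C=\F V_+$ is holomorphic.
\item If $\F(z_0)=I$, then outside a discrete set not containing $z_0$ there is a Birkhoff decomposition $\F=\F_-\F_+$ with $\F_-\in\Lambda^-_*G^\C_\sigma$ and $\F_+\in\Lambda^+G^\C_\sigma$. The map $\F_-$ is meromorphic on $\D$, and the \emph{normalized potential} $\eta=\F_-^{-1}d\F_-$ has the form $\lambda^{-1}\eta_{-1}(z)dz$.
\item If $\eta_{-1}:\D\to\g_{-1}$ is holomorphic and $C:\D\to\Lambda G^\C_\sigma$ solves $dC=C\lambda^{-1}\eta_{-1}dz$, then the unitary Iwasawa factor of $C$ is an extended frame.
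\end{enumerate}
\end{theorem}

In particular, a primitive harmonic map can be continued to every disk to which its normalized potential can be continued holomorphically.

\subsection{Minimal surfaces in $\C P^2$}

We refer to \cite{EW, EGT, BPW, DKM} for the facts in this subsection. Let $f:\D\to\C P^2$ be a nonconstant weakly conformal harmonic map with a lift $\f:\D\to S^5$. Put
\[
\xi_+=\f_z-\langle\f_z,\f\rangle\f,\qquad \xi_-=\f_{\bar z}-\langle\f_{\bar z},\f\rangle\f,
\]
where the Hermitian product is linear in its first argument, and
\[
p=|\xi_+|^2,\quad q=|\xi_-|^2,\quad \psi=\langle(\xi_+)_z,\xi_-\rangle,\quad h=p+q,\quad t=\frac{p-q}{h}.
\]
The induced metric is $h\,dzd\bar z$, and $t=\cos\theta$. The function $\psi$ is holomorphic. Each of $p$, $q$ either has isolated zeros or vanishes identically, so $h$ has isolated zeros. The map $f$ is holomorphic or antiholomorphic exactly when $pq\equiv0$.

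Assume $pq\not\equiv0$. Then \eqref{eq:GC} holds with $r=|\psi|^2/(pq)$. The flag $([\xi_+],[\xi_-],f)$ extends over the zeros of $pq$ to a primitive harmonic map $\D\to Fl$, the \emph{flag lift} of $f$. Where $pq\neq0$, it has local extended frames satisfying
\begin{equation}\label{eq:frame}
\begin{split}
\F^{-1}\F_z&=\Delta^{-1}\Delta_z+\lambda^{-1}\Delta N\Delta^{-1},\\
\F^{-1}\F_{\bar z}&=-\Delta^{-1}\Delta_{\bar z}-\lambda\Delta^{-1}N^*\Delta,
\end{split}
\end{equation}
with $N=N(1,1,-\psi)$ and $\Delta=(q/p)^{1/6}\di(p^{1/2},q^{-1/2},1)$.

The integrability condition of \eqref{eq:frame} is \eqref{eq:GC}. Hence every solution of \eqref{eq:GC} on $\D$ with $p,q>0$ comes from a minimal immersion, which is unique up to congruence. The members $f_\lambda=[\F(\cdot,\lambda)e_3]$, $\lambda\in S^1$, of the \emph{associated family} have the data $(p,q,\lambda^{-3}\psi)$. If $pq\equiv0$ we put $f_\lambda=f$.

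\subsection{Meromorphic extension and Wu's formula}

We will treat $\bar z$ as an independent variable $w$ in $\widetilde\D=\{\bar z\mid z\in\D\}$. The following use of the Birkhoff decomposition is known for surfaces of constant mean curvature, see \cite{DK}. We include a proof.

\begin{proposition}\label{prop:mero}
The functions $p$ and $q$ extend from the diagonal $w=\bar z$ to meromorphic functions on $\D\times\widetilde\D$ which are holomorphic near the diagonal.
\end{proposition}

\begin{proof}
Let $C=\F V_+$ be as in Theorem \ref{thm:DPW}(1), for the symmetric space $\C P^2$. Let $P_+$ be the projection onto the nonnegative powers of $\lambda$ in the Wiener algebra of $3\times3$ matrices. On the range of $P_+$ consider the Toeplitz operators
\[
\mathcal T(z,w)Y=P_+\bigl(C(\bar w)^*C(z)Y\bigr).
\]
They are Fredholm and depend holomorphically on $(z,w)$. On the diagonal the symbol is $V_+^*V_+$, so $\mathcal T$ is invertible there and $\mathcal T^{-1}I=V_+^{-1}(V_0^*)^{-1}$. By the analytic Fredholm theorem, $\mathcal T^{-1}$ is meromorphic on $\D\times\widetilde\D$.

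Thus $\widehat\F=C\cdot(\mathcal T^{-1}I)$ is meromorphic and equals $\F(V_0^*)^{-1}$ on the diagonal. Since $V_0^*$ commutes with $\di(0,0,1)$, the matrix $\Pi=\widehat\F\di(0,0,1)\widehat\F^{-1}|_{\lambda=1}$ is a meromorphic extension of the orthogonal projection onto $f$. Finally, $p=\tr(\Pi\,\Pi_w\Pi_z)$ and $q=\tr(\Pi\,\Pi_z\Pi_w)$.
\end{proof}

We extend $h$, $t$ and $r=\psi(z)\tilde\psi(w)/(pq)$ accordingly, where $\tilde\psi(w)=\overline{\psi(\bar w)}$. By the identity theorem, \eqref{eq:GC} holds on $\D\times\widetilde\D$ with $w$ in place of $\bar z$, and each of the extended functions $a=p,q,r,h,t$ satisfies
\begin{equation}\label{eq:real}
a(z,w)=\overline{a(\bar w,\bar z)}.
\end{equation}

\begin{proposition}[Wu's formula, cf.\ \cite{Wu, DM}]\label{prop:Wu}
Suppose $pq\neq0$ at $z_0$ and put $\Delta_0=\Delta(z_0,\bar z_0)$. Move $f$ by a congruence so that the frame \eqref{eq:frame} equals $I$ at $z_0$. Then the normalized potential of the flag lift is
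\[
\eta=\lambda^{-1}\Delta_0^{-1}\,N\Bigl(p,\,q,\,-\frac{\psi}{pq}\Bigr)\Big|_{(z,\bar z_0)}\,\Delta_0\,dz .
\]
\end{proposition}

\begin{proof}
Extend $\F$ holomorphically to a neighbourhood of $(z_0,\bar z_0)$. The first Birkhoff factor of $\F(z,w)$ is $\F_-(z)$, because this is so on the diagonal. By \eqref{eq:frame}, the map $\F(z,\bar z_0)\Delta(z,\bar z_0)^{-1}\Delta_0$ equals $I$ at $z_0$ and has the Maurer--Cartan form $\lambda^{-1}\Delta_0^{-1}\Delta^2N\Delta^{-2}\Delta_0\,dz$. It therefore takes values in $\Lambda^-_*G^\C_\sigma$ and equals $\F_-$. This proves the formula near $z_0$, and both sides are meromorphic on $\D$.
\end{proof}

\section{Continuation of a minimal surface along its metric}\label{sec:cont}

Calabi \cite{Calabi} showed that a holomorphic isometric immersion into a projective space can be continued as far as its metric. We apply his idea to Segal's Grassmannian model of harmonic maps \cite{PS, Segal}.

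\begin{theorem}\label{thm:cont}
Let $f$ be a weakly conformal harmonic map into $\C P^2$, defined near $z_0$. If $h(z,w)$ extends holomorphically to $|z-z_0|<\rho$, $|w-\bar z_0|<\rho$, then $f$ extends to a weakly conformal harmonic map on $|z-z_0|<\rho$.
\end{theorem}

\begin{proof}
We may assume that $z_0=0$ and that $f$ has an extended frame $\F$, for the symmetric space $\C P^2$, with $\F(0)=I$. Split $L^2(S^1,\C^3)=H_+\oplus H_-$ into nonnegative and negative powers of $\lambda$, with projections $P_\pm$. For small $z$ the subspace $W=\F H_+=\F_-H_+$ is the graph of
\[
Z(z)=P_-\F_-\,(P_+\F_-|_{H_+})^{-1}:H_+\to H_- .
\]
Since $\F_-$ is holomorphic in $z$ and entire in $\lambda^{-1}$, this is a holomorphic family of Hilbert--Schmidt operators, and $Z(0)=0$. For constant $v\in\C^3$ we have $Zv=(\F_--I)v$. So if $\F_-=I+\lambda^{-1}A(z)+\cdots$, then the entries of $A$ are matrix entries of $Z$ in the basis $\lambda^je_l$. The normalized potential is $\lambda^{-1}A'(z)dz$.

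We compute in two ways the Hilbert--Schmidt norm of the operator $W\to W^\perp$ which sends a section to the normal part of its $z$-derivative. In the unitary frame $\F$ this operator is $Y\mapsto\lambda^{-1}U_{-1}Y|_{\lambda=0}$, whose squared norm is $|\xi_+|^2+|\xi_-|^2=h$. In terms of the graph it is unitarily equivalent to $(1+ZZ^*)^{-1/2}Z'(1+Z^*Z)^{-1/2}$. Hence
\[
h=\tr\bigl((1+Z^*Z)^{-1}(Z')^*(1+ZZ^*)^{-1}Z'\bigr)=\bigl(\log\det(1+Z^*Z)\bigr)_{z\bar z}.
\]
The function $\tau(z,w)=\det(1+Z(\bar w)^*Z(z))$ equals $1$ when $zw=0$. Therefore
\[
\tau=\exp\int_0^z\!\!\int_0^w h=\sum_{j,l}\tau_{jl}z^jw^l,
\]
and this series converges for $|z|,|w|<\rho$.

By the Cauchy--Binet formula, $\tau(z,\bar z)=\sum_\mu|\mu(z)|^2$ for small $z$, where $\mu(z)=\sum_j\mu_jz^j$ runs through the finite minors of $Z(z)$, including the empty one. Averaging over circles $|z|=\mathrm{const}$ gives $\tau_{jj}=\sum_\mu|\mu_j|^2$. So every minor, and in particular every entry of $A$, has radius of convergence at least $\rho$. Theorem \ref{thm:DPW}(3) now yields the harmonic extension. It is weakly conformal by analyticity.
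\end{proof}

\begin{corollary}\label{cor:strip}
Let $f$ be a conformal minimal immersion of a disk with $h=h(y)$. If $h$ extends to a positive real analytic function on an interval $(\alpha,\beta)$, then $f$ extends to a conformal minimal immersion of the strip $\St=\R\times(\alpha,\beta)$.
\end{corollary}

\begin{proof}
Every continuation of $f$ inside $\St$ has the conformal factor $h(y)$. The function $h((z-w)/2i)$ is holomorphic on a bidisk about $(z_0,\bar z_0)$ whose radius is locally bounded below for $z_0\in\St$. By Theorem \ref{thm:cont}, $f$ can be continued along every path in $\St$, and the monodromy theorem applies.
\end{proof}

\section{Killing fields and the K\"ahler angle}\label{sec:angle}

\subsection{The basic formulas and an estimate}

Assume $pq\not\equiv0$ and put
\[
B=\frac{t_w}{1-t^2}=\frac12\Bigl(\log\frac pq\Bigr)_w,\qquad \kappa=(\log h)_{zw}+\frac h2 .
\]
We have $pq=h^2(1-t^2)/4$ and $(\log(1-t^2))_w=-2tB$. The difference and the sum of the first two equations in \eqref{eq:GC} thus give
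\begin{align}
B_z&=-\tfrac32\,ht,\label{eq:B}\\
Bt_z+r&=\kappa+\tfrac32\,ht^2.\label{eq:Gauss}
\end{align}
If $\psi\not\equiv0$, then the definition of $r$ gives
\begin{equation}\label{eq:r}
r_w=(\ell+2tB)\,r,\qquad\text{where}\quad \ell=\frac{\tilde\psi'}{\tilde\psi}-\frac{2h_w}{h}.
\end{equation}

On the diagonal we have $|t|\le1$. Equation \eqref{eq:B} provides a substitute for this bound in the complex domain.

\begin{lemma}\label{lem:bound}
Let $h$ be holomorphic on a domain $\mathcal O\subset\C^2$ with $|h|\geq h_0>0$. Let $t$ be a meromorphic solution of \eqref{eq:B} on $\mathcal O$ with $t^2\not\equiv1$. Then $t$ is holomorphic. At the centre of any closed bidisk in $\mathcal O$ with radii $\rho_1,\rho_2$ it satisfies
\[
|t|\leq4+\frac{17}{\sqrt{h_0\rho_1\rho_2}}.
\]
\end{lemma}

\begin{proof}
Where $1/t$ is holomorphic and of modulus less than $1$, the function $\varphi=\artanh(1/t)$ is holomorphic and $B=\varphi_w$. Hence
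\begin{equation}\label{eq:phi}
\varphi_{zw}=-\tfrac32\,ht .
\end{equation}
This applies near a generic point of the polar divisor of $t$ and shows that $t$ is holomorphic there. So the polar divisor is empty.

For the estimate we rescale to the unit bidisk, which multiplies $h$ by $\rho_1\rho_2$. We may assume $|t(0)|>4$. Let $\|\cdot\|$ be the maximum norm, and let $(1-\|P\|)|t(P)|$ attain its maximum at $P_0$. Put $\delta=1-\|P_0\|$ and $L=|t(P_0)|$, so that $\delta L\geq|t(0)|$ and $L>4$.

For $\|P-P_0\|\leq\delta/2$ we have $|t(P)|\leq2L$. The Schwarz lemma then gives $|t(P)|\geq L/2$ for $\|P-P_0\|\leq\delta/12$, and so $|\varphi|\leq3/L$ on this bidisk. Cauchy's estimate and \eqref{eq:phi} yield
\[
\frac32\,h_0\rho_1\rho_2\,L\leq\frac3L\Bigl(\frac{12}{\delta}\Bigr)^2 .
\]
Thus $|t(0)|^2\leq(\delta L)^2\leq288/(h_0\rho_1\rho_2)$.
\end{proof}

\subsection{Continuation across the boundary of a strip}

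The next proposition is the main step. When $z$ approaches the boundary of the strip while $w$ stays in the interior, the point $(z-w)/2i$ stays in the region where $h$ is regular. We use this to continue the normalized potential.

\begin{proposition}\label{prop:cross}
Let $f$ be a conformal minimal immersion of $\St=\R\times(\alpha,\beta)$ into $\C P^2$, where $\beta<\infty$. Suppose that $h=h(y)$ and that $t$ is not constant. Then there is an open disk $D$, centred in $\St$ and meeting the line $y=\beta$, such that $f|_{D\cap\St}$ extends to a weakly conformal harmonic map on $D$.
\end{proposition}

\begin{proof}
We proceed in five steps.

{\bf Step 1: A first bound for $t$.}
Fix $y_1\in(\alpha,\beta)$ and put $y_2=(y_1+\beta)/2$. Let $\mathcal N\subset\C$ be a disk about $y_2$ to which $h(y)$ extends holomorphically, with $|h|$ bounded above and away from zero. The set
\[
\mathcal O=\{(z,w)\in\St\times\widetilde\St\mid (z-w)/2i\in\mathcal N\}
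\]
is convex and meets the diagonal. Hence $h(z,w)=h((z-w)/2i)$ on $\mathcal O$. By Proposition \ref{prop:mero} and Lemma \ref{lem:bound}, $t$ is holomorphic on $\mathcal O$.

Choose a small open square $U$ centred at $iβ$, with sides parallel to the axes, and a small disk $\Omega\Subset\widetilde\St$ centred at $-iy_1$, such that $(z-w)/2i\in\mathcal N$ on the closure of $U\times\Omega$. Then $h$ and $\kappa$ extend holomorphically to all of $U\times\Omega$. Put $U^-=U\cap\St$, and call $U\cap\{y=\beta\}$ the \emph{edge}. For a small fixed $c>0$, Lemma \ref{lem:bound} applies with $\rho_1=c(\beta-y)$ and $\rho_2=c$, where $y=\operatorname{Im}z$. It gives
\begin{equation}\label{eq:half}
|t(z,w)|\leq\mathrm{const}\cdot(\beta-y)^{-1/2}\qquad\text{on }U^-\times\Omega .
\end{equation}

Below we repeatedly replace $\Omega$ by a smaller disk, and $U$ by a smaller square centred on the edge. In particular we may assume that $pq\neq0$ at $\bar w$ for all $w\in\Omega$. If $\psi\not\equiv0$ we may also assume that $\tilde\psi$ has no zero in $\Omega$, so that $\ell$ is holomorphic on $U\times\Omega$. We will use twice the following consequence of the reflection principle:

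\smallskip
$(*)$ A holomorphic function on $U^-$ which tends to $0$ at every point of the edge vanishes identically.
\smallskip

{\bf Step 2: $B$ is continuous up to the edge.}
Since $t$ is not constant, we can choose $z_1\in U^-$ and shrink $\Omega$ so that $t(z_1,w)^2\neq1$ on $\Omega$. By \eqref{eq:B},
\[
B(z,w)=B(z_1,w)-\frac32\int_{z_1}^z(ht)(z',w)\,dz'
\]
is holomorphic on $U^-\times\Omega$. The bound \eqref{eq:half} is integrable in $y$. So $B(x+iy,w)$ converges uniformly as $y\uparrow\beta$, and $B$ extends continuously to the edge. We have $B\not\equiv0$ by \eqref{eq:B}. By $(*)$ there are a point $z_2$ of the edge and a point $w_2\in\Omega$ with $B(z_2,w_2)\neq0$.

{\bf Step 3: $t$ is bounded near $(z_2,w_2)$.}
Suppose that $t(z_n,w_n)\to\infty$ along a sequence in $U^-\times\Omega$ which converges to $(z_2,w_2)$. The meromorphic function $v_n=1/t(z_n,\cdot)$ solves $v_n'=(1-v_n^2)B(z_n,\cdot)$. Hence, for large $n$, we have $v_n=\tanh\varphi_n$ with
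\[
\varphi_n(w)=\artanh v_n(w_n)+\int_{w_n}^wB(z_n,w')\,dw'.
\]
The functions $\varphi_n$ converge locally uniformly to $\int_{w_2}^wB(z_2,w')dw'$, which has a simple zero at $w_2$. By Hurwitz's theorem, $\varphi_n$ has a zero for large $n$. This zero is a pole of $t(z_n,\cdot)$, contradicting Step 1.

After shrinking $U$ and $\Omega$ and using Cauchy's estimate, we may therefore assume that $t$, $B$ and $b=B_w$ are bounded on $U^-\times\Omega$.

{\bf Step 4: An ordinary differential equation in $z$.}
If $\psi\not\equiv0$, put
\[
Q=b-\ell B-4tB^2=B\,\Bigl(\log\frac{t_w}{r}\Bigr)_w ,
\]
where the second expression comes from \eqref{eq:r} and $t_w=(1-t^2)B$.

{\bf Case 1:} $\psi\not\equiv0$ and $Q\not\equiv0$. We differentiate \eqref{eq:Gauss} with respect to $w$, insert \eqref{eq:r} and
\[
t_{zw}=-2tBt_z-\tfrac32\,ht(1-t^2),
\]
and eliminate $r$ by \eqref{eq:Gauss}. Together with \eqref{eq:B} and its $w$-derivative, this gives
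\begin{equation}\label{eq:ode1}
\begin{split}
Q\,t_z&=\kappa_w+\tfrac32h_wt^2+\tfrac92ht(1-t^2)B-(\ell+2tB)\bigl(\kappa+\tfrac32ht^2\bigr),\\
B_z&=-\tfrac32ht,\\
b_z&=-\tfrac32\bigl(h_wt+h(1-t^2)B\bigr).
\end{split}
\end{equation}
Choose $w_0\in\Omega$ with $Q(\cdot,w_0)\not\equiv0$, and put $Y=(t,B,b)|_{w=w_0}$.

{\bf Case 2:} $\psi\equiv0$ or $Q\equiv0$. We claim that $r=\chi(w)\,t_z$ for a meromorphic function $\chi$ on $\widetilde\St$. If $\psi\equiv0$, take $\chi=0$. Otherwise the meromorphic function $r/t_w$ on $\St\times\widetilde\St$ is independent of $w$. By the reality condition \eqref{eq:real}, $r/t_z$ is then independent of $z$, which is the claim. Now \eqref{eq:Gauss} and \eqref{eq:B} read
\begin{equation}\label{eq:ode2}
(B+\chi)\,t_z=\kappa+\tfrac32ht^2,\qquad B_z=-\tfrac32ht .
\end{equation}
Choose $w_0\in\Omega$ such that $\chi(w_0)$ is finite and $t(\cdot,w_0)\not\equiv0$. Then $B(\cdot,w_0)+\chi(w_0)$ is not constant. Put $Y=(t,B)|_{w=w_0}$.

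{\bf Step 5: Conclusion.}
In both cases $Y$ is a bounded holomorphic solution on $U^-$ of a system
\[
S(z,Y)\,Y'=R(z,Y),
\]
where the scalar $S$ and the vector $R$ are polynomial in $Y$ and holomorphic in $z\in U$, and where $S(z,Y(z))\not\equiv0$. By $(*)$ there is a sequence $z_n\in U^-$, converging to a point $z_\infty$ of the edge, such that $Y(z_n)\to Y_\infty$ and $S(z_\infty,Y_\infty)\neq0$.

By Cauchy's existence theorem, for large $n$ the solution with the value $Y(z_n)$ at $z_n$ is holomorphic on a disk about $z_n$ whose radius does not depend on $n$. So $Y$ extends holomorphically to a disk $D\subset U$ which is centred in $\St$ and contains $z_\infty$. The same then holds, at $w=w_0$, for
\[
p=\tfrac12h(1+t),\qquad q=\tfrac12h(1-t),\qquad r=\kappa+\tfrac32ht^2-Bt_z .
\]
It also holds for $\psi/(pq)$, which is either zero or equal to $r/\tilde\psi(w_0)$. By Proposition \ref{prop:Wu}, the normalized potential of the flag lift with base point $\bar w_0$ extends holomorphically from $D\cap\St$ to $D$. By Theorem \ref{thm:DPW} the flag lift extends to $D$. Its projection to $\C P^2$ is weakly conformal and harmonic by analyticity.
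\end{proof}

\subsection{The invariance of the K\"ahler angle}

\begin{theorem}\label{thm:angle}
Let $f:M\to\C P^2$ be a minimal immersion of an oriented surface with K\"ahler angle $\theta$. Then $X(\cos\theta)=0$ for every local Killing field $X$ of the induced metric.
\end{theorem}

\begin{proof}
It suffices to work near a point where $X\neq0$. Since $X$ is conformal, there is a conformal coordinate with $X=\partial_x$, and then $h=h(y)$. We may assume that $t=\cos\theta$ is not constant.

Let $(\alpha,\beta)$ be the largest interval to which $h$ extends as a positive real analytic function. By Corollary \ref{cor:strip}, $f$ extends to $\R\times(\alpha,\beta)$. Suppose $\beta<\infty$, and extend $f$ to a disk $D$ as in Proposition \ref{prop:cross}. The conformal factor on $D$ is real analytic, hence independent of $x$. Its zeros are isolated, so it has none. Thus $h$ extends beyond $\beta$, a contradiction. So $\beta=\infty$, and the substitution $z\mapsto-z$ shows that $\alpha=-\infty$.

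By Proposition \ref{prop:mero}, $t$ is now meromorphic on $\C^2$. Fix $y\in\R$. On a tube $|(z-w)/2i-y|<\varepsilon$ the function $h(z,w)=h((z-w)/2i)$ is holomorphic and bounded away from zero. For every $x\in\C$ this tube contains the closed bidisk of radii $\varepsilon/2$ about $(x+iy,x-iy)$. By Lemma \ref{lem:bound},
\[
x\longmapsto t(x+iy,\,x-iy)
\]
is a bounded entire function. It is therefore constant.
\end{proof}

\section{Minimal surfaces with one-parameter groups of isometries}\label{sec:class}

\subsection{Radially symmetric minimal surfaces}

Let $k_1,k_2,k_3>0$ be real numbers and put $m=k_1+k_2+k_3$. For $c_1,c_2>0$ and $c_3\in\C\setminus\{0\}$, consider on $\C$ the potential
\begin{equation}\label{eq:eta}
\eta_{k,c}=\lambda^{-1}\begin{pmatrix}0&0&c_1e^{ik_1z}\\ c_3e^{ik_3z}&0&0\\0&c_2e^{ik_2z}&0\end{pmatrix}dz .
\end{equation}
For $s\in\R$ it satisfies
\begin{equation}\label{eq:hom}
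\begin{gathered}
\eta_{k,c}(z+s,e^{ims/3}\lambda)=T_s\,\eta_{k,c}(z,\lambda)\,T_s^{-1},\\
T_s=\di\bigl(e^{i(k_1-m/3)s},\,e^{-i(k_2-m/3)s},\,1\bigr).
\end{gathered}
\end{equation}
In the variable $\zeta=e^{iz}$ the translations become rotations. For $k_1=k_2$, equation \eqref{eq:hom} is the homogeneity condition of \cite{DM}.

The potential decays exponentially as $y\to+\infty$. So Picard iteration gives a unique solution of $dC=C\eta_{k,c}$ with $C\to I$ as $y\to+\infty$. Let $C=\F V_+$ be its Iwasawa decomposition for $Fl$. We call $f_{k,c}=[\F e_3]|_{\lambda=1}$ a \emph{radially symmetric} minimal surface.

\begin{proposition}\label{prop:model}
The map $f_{k,c}:\C\to\C P^2$ is a conformal minimal immersion with $\psi=-c_1c_2c_3e^{imz}$. The functions $(\gamma_1,\gamma_2,\gamma_3)=(p,q,r)$ depend only on $y$, and $e^{2k_jy}\gamma_j\to|c_j|^2$ as $y\to+\infty$.
\end{proposition}

\begin{proof}
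By uniqueness, $C$, $\F$ and $V_+$ all satisfy \eqref{eq:hom}. Hence the positive diagonal matrix $V_0$ depends only on $y$, and it tends to $I$ as $y\to+\infty$. The coefficient of $\lambda^{-1}$ in $\F^{-1}\F_z$ is
\[
V_0\,N(c_1e^{ik_1z},c_2e^{ik_2z},c_3e^{ik_3z})\,V_0^{-1}=:N(n_1,n_2,n_3).
\]
A diagonal unitary gauge making $n_1,n_2$ positive brings $\F$ into the form \eqref{eq:frame}, with $\gamma_j=|n_j|^2$ and $\psi=-n_1n_2n_3$. All claims follow.
\end{proof}

\subsection{The Toda equations for the metric}

Suppose that $(\gamma_1,\gamma_2,\gamma_3)=(p,q,r)$ depend only on $y$, and that $\psi=\psi_0e^{imz}$ with $\psi_0\neq0$ and $m\geq0$. With $u_j=\log\gamma_j$ and $\Gamma=\gamma_1+\gamma_2+\gamma_3$, the equations \eqref{eq:GC} become
\begin{equation}\label{eq:Toda}
u_j''=4\Gamma-12\gamma_j,\qquad u_1+u_2+u_3=2\log|\psi_0|-2my .
\end{equation}
For $m=0$ this is the periodic Toda lattice with three particles. For $m>0$ and $\gamma_1=\gamma_2$ it is a Painlev\'e III equation of type $D_7$, whose asymptotics are known in much greater detail than we need, see \cite{GIKMO} and the references there. The following elementary facts suffice for us.

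\begin{lemma}\label{lem:Toda}
Every real solution of \eqref{eq:Toda} exists on all of $\R$. Moreover:
\begin{enumerate}
\item The functions $e^{2my/3}\gamma_j$ are bounded above and away from zero for $y\leq0$. If $m=0$, this holds on all of $\R$.
\item If $m>0$, there are $k_j>0$ and $a_j>0$ such that $e^{2k_jy}\gamma_j\to a_j$ as $y\to+\infty$. These six numbers determine the solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_0=\frac12\sum_j(u_j'+\frac23m)^2$ and $E=E_0+12\Gamma$. From \eqref{eq:Toda} we get $E'=-8m\Gamma$. Thus $|E'|\leq\frac23mE$, which gives global existence.

(1) We have $(e^{2my/3}E)'=\frac23m\,e^{2my/3}E_0\geq0$, with equality if $m=0$. This gives the upper bounds. The lower bounds follow because the product of the three functions is constant.

(2) Since $E\geq0$ and $E'=-8m\Gamma$, we have $\int_0^\infty\Gamma\,dy<\infty$. So $u_j'$ tends to a limit $-2k_j$, where $k_j\geq0$ and $k_1+k_2+k_3=m$.

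Suppose that $J=\{j\mid k_j=0\}$ is not empty, and put $v=\sum_{j\in J}u_j$. The set $J$ has at most two elements, so for $y\geq0$ and some $\delta>0$,
\[
v''\leq8\sum_{j\notin J}\gamma_j\leq\mathrm{const}\cdot e^{-\delta y}.
\]
As $v'\to0$, this gives $v'\geq-\mathrm{const}\cdot e^{-\delta y}$. Then $v$ is bounded below, contradicting the integrability of $\Gamma$. Hence all $k_j$ are positive, $\Gamma$ decays exponentially, and for suitable $a_j>0$,
\[
u_j(y)=-2k_jy+\log a_j+\int_y^\infty(s-y)(4\Gamma-12\gamma_j)(s)\,ds .
\]
For two solutions with the same $k_j$ and $a_j$, let $d(y)$ be the supremum over $[y,\infty)$ of the absolute differences of the $u_j$. The last formula gives $d(y)\leq\mathrm{const}\cdot e^{-\delta y}d(y)$ for some $\delta>0$. So $d(y)=0$ for large $y$, and the two solutions agree.
\end{proof}

\subsection{The local classification}

Recall that the \emph{Gauss transform} of a holomorphic curve $[\Phi]$ is the line spanned by the component of $\Phi'$ orthogonal to $\Phi$. It is weakly conformal and harmonic, it extends smoothly over the branch points of $[\Phi]$, and for a full curve it has the data
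\begin{equation}\label{eq:Gausstr}
q=(\log|\Phi|^2)_{z\bar z},\qquad p=(\log|\Phi\wedge\Phi'|^2)_{z\bar z},\qquad\psi=0,
\end{equation}
see \cite{EW}.

\begin{theorem}\label{thm:local}
Let $f:M\to\C P^2$ be a minimal immersion and let $X$ be a local Killing field of the induced metric. Near a point where $X\neq0$, choose a conformal coordinate $z$ with $X=\partial_x$. Then $f$ extends to a conformal minimal immersion of the whole $z$-plane, and exactly one of the following cases occurs.
\begin{enumerate}
\item $\psi\equiv0$. Up to an isometry of $\C P^2$, $f$ is a holomorphic curve
\[
[\,1:c_1e^{ik_1z}:c_2e^{i(k_1+k_2)z}\,],\qquad k_1,k_2,c_1>0,\quad c_2\geq0,
\]
or the Gauss transform of such a curve with $c_2>0$.
\item $\psi$ is a nonzero constant, and $(p,q,r)$ solves \eqref{eq:Toda} with $m=0$.
\item After replacing $z$ by $-z$ if necessary, $f$ is congruent to the radially symmetric surface $f_{k,c}$ for a unique pair $(k,c)$.
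\end{enumerate}
Conversely, all these data give minimal immersions for which $\partial_x$ is a Killing field. In cases $(1)$ and $(2)$ we have $f(z+s)=[e^{sA}]f(z)$ for some $A\in su(3)$, and in case $(3)$ there is no such $A$. In every case, $z\mapsto f(z+s)$ is congruent to a member of the associated family of $f$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:angle}, $p$ and $q$ depend only on $y$. So each of them is either positive or identically zero. If both are positive, then $r$ and $|\psi|$ depend only on $y$ by \eqref{eq:GC}. Since $\log|\psi|$ is harmonic where it is finite, either $\psi\equiv0$ or $\psi=\psi_0e^{imz}$ with $\psi_0\neq0$ and $m\in\R$.

If $pq>0$ and $\psi$ is constant, the coefficients in \eqref{eq:frame} do not depend on $x$. Then
\begin{equation}\label{eq:equiv}
\F(z+s,1)=e^{sA}\,\F(z,1)\qquad\text{for some }A\in su(3).
\end{equation}

{\bf Case 1:} $\psi\equiv0$. If $pq>0$, then \eqref{eq:frame} shows that $\phi=[\F e_2]|_{\lambda=1}$ is a full holomorphic curve with Gauss transform $f$. By \eqref{eq:equiv} it satisfies $\phi(z+s)=[e^{sA}]\phi(z)$.

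If $pq\equiv0$, we may assume after complex conjugation that $\phi=f$ is holomorphic. By Calabi's rigidity theorem \cite{Calabi}, two full holomorphic curves in a projective space with the same induced metric differ by a unique holomorphic isometry. Applied in the linear span of $\phi$, this gives the same relation $\phi(z+s)=[e^{sA}]\phi(z)$.

In both situations the identity theorem yields $\phi(z)=[e^{zA}v]$ for some $v\in\C^3$. Decomposing $v$ into eigenvectors of $A$ gives the stated form. These curves and their Gauss transforms are immersions of $\C$ with metrics independent of $x$, by \eqref{eq:Gausstr}.

{\bf Case 2:} $\psi_0\neq0$ and $m=0$. By Lemma \ref{lem:Toda} the data extend to $\C$. Integrating \eqref{eq:frame} extends $f$, and \eqref{eq:equiv} holds.

{\bf Case 3:} $\psi_0\neq0$ and $m\neq0$. We may assume $m>0$. Let $k_j,a_j$ be as in Lemma \ref{lem:Toda}, so that $\sum k_j=m$ and $a_1a_2a_3=|\psi_0|^2$. Put
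\[
c_1=\sqrt{a_1},\qquad c_2=\sqrt{a_2},\qquad c_3=-\frac{\psi_0}{c_1c_2}.
\]
By Proposition \ref{prop:model} and Lemma \ref{lem:Toda}(2), $f$ and $f_{k,c}$ have the same data $(p,q,\psi)$, and no other pair $(k,c)$ has this property. So they are congruent. Since $\psi$ is not invariant under translations, $f$ is not equivariant with respect to $\partial_x$. The surface $f(z+s)$ has the data $(p,q,e^{ims}\psi)$ and is congruent to $f_\lambda$ with $\lambda=e^{-ims/3}$.
\end{proof}

\subsection{The complete surfaces}

If the $k_j$ are integers, then in the variable $\zeta=e^{iz}$ the potential \eqref{eq:eta} becomes the polynomial potential
\begin{equation}\label{eq:poly}
-i\lambda^{-1}\begin{pmatrix}0&0&c_1\zeta^{k_1-1}\\ c_3\zeta^{k_3-1}&0&0\\0&c_2\zeta^{k_2-1}&0\end{pmatrix}d\zeta ,
\end{equation}
and $C=I$ at $\zeta=0$. So $f_{k,c}$ descends to the $\zeta$-plane and is smooth at $\zeta=0$, with normalized potential \eqref{eq:poly}.

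\begin{theorem}\label{thm:complete}
Let $f:M\to\C P^2$ be a complete minimal immersion of a simply connected surface. The induced metric has a nonzero Killing field on some open set if and only if, up to an isometry of $\C P^2$ and a conformal change of the domain, one of the following holds.
\begin{enumerate}
\item $M=S^2$, and $f$ is a line, a conic $[1:c_1\zeta:c_2\zeta^2]$, or the Gauss transform of $[1:c_1\zeta^{k_1}:c_2\zeta^{k_1+k_2}]$. Here $c_1,c_2>0$, and $k_1,k_2$ are positive integers with $\min(k_1,k_2)=1$.
\item $M=\C$, and $f$ is any of the equivariant surfaces in Theorem \ref{thm:local}$(2)$.
\item $M=\C$, and $f$ has the normalized potential \eqref{eq:poly}, where $k_1,k_2,k_3$ are positive integers with $\min(k_1,k_2)=1$.
\end{enumerate}
All surfaces in this list are complete immersions.
\end{theorem}

\begin{proof}
We first record the behaviour of $h$ in the three cases of Theorem \ref{thm:local}. We write $a\asymp b$ if $a/b$ is bounded above and away from zero.
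\begin{itemize}
\item In case (1), a holomorphic curve has $h\asymp e^{-2k_1y}$ as $y\to+\infty$. As $y\to-\infty$ it has $h\asymp e^{2k_2y}$ if $c_2>0$, and $h\asymp e^{2k_1y}$ if $c_2=0$. For a Gauss transform, \eqref{eq:Gausstr} shows that at each end $p$ and $q$ are comparable, in some order, to $e^{-2k_1|y|}$ and $e^{-2k_2|y|}$.
\item In case (2), $h\asymp1$ by Lemma \ref{lem:Toda}.
\item In case (3), $p\asymp e^{-2k_1y}$ and $q\asymp e^{-2k_2y}$ as $y\to+\infty$, while $h\asymp e^{-2my/3}$ as $y\to-\infty$.
\end{itemize}
Since $|dz|^2=|\zeta|^{-2}|d\zeta|^2$ and $|\zeta|=e^{-y}$, the surfaces in the list are complete immersions. Each has a Killing field.

Conversely, a local Killing field on a simply connected real analytic Riemannian manifold extends globally \cite{Nomizu}. The extension $X$ is complete because $M$ is, and it generates a one-parameter group of conformal automorphisms.

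Suppose $X$ has no zero. By uniformization, $M$ is a plane, a half-plane or a strip $\R\times(\alpha,\beta)$, with $X=\partial_x$. By Theorem \ref{thm:local}, $h$ extends positively to $\R$, so completeness forces $M=\C$. In cases (1) and (3) of that theorem we have $\int_0^\infty\sqrt h\,dy<\infty$. Only case (2) remains.

Suppose $X$ has a zero. Then $M$ is a disk, the plane or the sphere, and after rescaling $X$ its flow is $\zeta\mapsto e^{is}\zeta$. Put $\zeta=e^{iz}$. The disk is excluded as before. The functions $|\zeta|^{-2}p$ and $|\zeta|^{-2}q$ are radial and real analytic at $\zeta=0$, and their sum is positive. So each of them either vanishes identically or has even order at $0$, and one of them has order zero. This excludes case (2).

In case (1) the end $y\to-\infty$ is at finite distance, so $M=S^2$. The same conditions then hold at $\zeta=\infty$, and we obtain the first item of the list. In case (3), $k_1$ and $k_2$ are integers with minimum $1$. The cubic differential is a nonzero multiple of $\zeta^{m-3}d\zeta^3$. Hence $m$ and $k_3$ are integers, and $M\neq S^2$.
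\end{proof}

\begin{corollary}
Let $f:M\to\C P^2$ be a minimal immersion of a closed surface. If the induced metric has a nonzero Killing field on some open set, then $f(M)$ is invariant under a nontrivial one-parameter subgroup of $PU(3)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:complete} to the universal cover. Only type (3) needs an argument. A nontrivial deck transformation moves the point $\zeta=0$ and so produces a second Killing field, which is pointwise independent of the first on an open set. Both fields preserve the functions $t$ and $r/h$, which are therefore constant. Then $t=0$ by \eqref{eq:B}. In a local coordinate with $\psi=1$ the functions $p=q$ and $r$ are constant, so $f(M)$ is a Clifford torus, which is homogeneous.
\end{proof}

\subsection{The Lagrangian case}

The system \eqref{eq:Toda} is symmetric in $\gamma_1$ and $\gamma_2$. By Lemma \ref{lem:Toda}(2), $f_{k,c}$ is therefore Lagrangian if and only if $k_1=k_2$ and $c_1=c_2$. A minimal Lagrangian surface with $\psi\equiv0$ is totally geodesic. Thus we obtain

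\begin{corollary}
The complete simply connected minimal Lagrangian surfaces in $\C P^2$ with a nonzero local Killing field are exactly the following: the double cover of $\R P^2$, the surfaces of Theorem \ref{thm:local}$(2)$ with $p=q$, and the entire radially symmetric immersions with potential \eqref{eq:poly}, where $k_1=k_2=1$, $c_1=c_2$ and $k_3$ is any positive integer.
\end{corollary}

\begin{remark}\label{rem:DM}
In the translational case, the proof of \cite[Theorem 6.5]{DM} takes $\psi$ to be constant. The invariance of the metric gives only the invariance of $|\psi|$. The surfaces $f_{k,c}$ with $k_1=k_2$ and $c_1=c_2$ are minimal Lagrangian immersions of $\C$ whose metrics are invariant under real translations, but they are not equivariant under these translations. If $k_3/k_1$ is irrational, no rescaling of $z$ turns \eqref{eq:eta} into a potential which is single valued in $\zeta$. So the radially symmetric alternative in \cite{DM} has to include real exponents.
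\end{remark}

\section{Examples in other ambient spaces}\label{sec:ex}

\subsection{The flat space $\C^2$}

Theorem \ref{thm:angle} depends on the curvature of $\C P^2$, which is responsible for the right hand side of \eqref{eq:B}. For a surface in $\R^3=\C\times\R\subset\C^2$, the function $\cos\theta$ is the third component of the unit normal. On a catenoid whose axis is the first coordinate axis, this function is not invariant under the rotations.

\subsection{The spaces $\C P^n$ with $n\geq3$}

For a minimal surface in $\C P^n$ let $\nabla$ be the connection on the pull-back of $T\C P^n$, and consider the differentials
\[
\psi_j\,dz^j=\langle\nabla_z^{\,j-2}\xi_+,\xi_-\rangle\,dz^j,\qquad j\geq3,
\]
computed in a fixed coordinate $z$. Passing to a member of the associated family preserves this bundle with its connection and multiplies $\xi_\pm$ by $\nu^{\mp1}$ for some $\nu\in S^1$. So the quotients $\psi_j/\psi_3$ are the same for all members of the family and for all congruent surfaces. If antiholomorphic isometries are allowed too, at most one further function $\psi_j/\psi_3$ occurs for each $j$.

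\begin{theorem}
For every $n\geq3$ there are a complete minimal immersion $f:\C\to\C P^n$ and a one-parameter group of isometries $g_s$ of the induced metric with the following property. For all but countably many $s$, no isometry of $\C P^n$ carries $f\circ g_s$ to a member of the associated family of $f$. For $n\geq5$ the metric can be chosen non-flat.
\end{theorem}

\begin{proof}
By linear embedding it suffices to treat $n=3$ and $n=5$. We use horizontal lifts, for which $\nabla_z$ is $\partial_z$ followed by projection onto the orthogonal complement of the lift.

{\bf Case $n=3$.} Let $\f$ have the components $\sqrt{\rho_l}\,e^{\omega_lz-\bar\omega_l\bar z}$, where
\[
(\omega_l)=\Bigl(1,\,-1,\,\frac{1+2\sqrt2\,i}{3},\,\frac{1-2\sqrt2\,i}{3}\Bigr),\qquad
(\rho_l)=\Bigl(\frac18,\,\frac5{16},\,\frac9{32},\,\frac9{32}\Bigr).
\]
The sums $\sum_l\rho_l\omega_l^j$ for $j=0,\dots,4$ are $1,0,0,-\frac23,\frac59$. Hence $\f$ is a horizontal conformal map into $S^7$ with $\f_{z\bar z}=-\f$, and $f=[\f]$ is minimal with metric $2\,dzd\bar z$. We have $\psi_3=\frac23$ and $\psi_4=-\frac59$. For $f(e^{is}z)$ the quotient $\psi_4/\psi_3$ equals $-\frac56e^{is}$, which proves the claim.

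{\bf Case $n=5$.} Take a Lagrangian surface $f_{k,c}$ with $k_1=k_2=1$ and $k_3=2$, and write $p=q=e^u$. It is complete on the $\zeta$-plane, and it is not flat because $r\not\equiv p$. Let $\f_\pm$ be horizontal lifts of the two associated surfaces with cubic coefficients $\pm\psi$. Put
\[
\f=\bigl(\sqrt{2/3}\,\f_+,\ \sqrt{1/3}\,\f_-\bigr),\qquad R=\di(I_3,-I_3),\qquad v=R\f-\tfrac13\f .
\]
Then $\f$ is horizontal and conformal, and $\f_{z\bar z}=-e^u\f$. So $f=[\f]$ is minimal with the same metric. The frame equations of $\f_\pm$ give
\begin{align*}
\nabla_z\f_z&=u_z\f_z+\psi e^{-u}R\f_{\bar z}, & \nabla_z(R\f_{\bar z})&=-e^uv,\\
\nabla_zv&=v_z, & \nabla_zv_z&=u_zv_z+\psi e^{-u}\bigl(\f_{\bar z}-\tfrac13R\f_{\bar z}\bigr).
\end{align*}
The vectors $\f_z$, $v$, $v_z$ are orthogonal to $\f_{\bar z}$, and $\langle R\f_{\bar z},\f_{\bar z}\rangle=\frac13e^u$. Since $u=u(y)$ and $\psi=\psi_0e^{4iz}$, we obtain
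\[
\psi_3=\tfrac13\psi,\qquad \psi_6=a(y)\psi-\tfrac89\psi^2
\]
for some function $a$. For $f(z+s)$ the quotient $\psi_6/\psi_3$ is $3a(y)-\frac83e^{4is}\psi$, and the claim follows.
\end{proof}

\begin{remark}
Thus the last assertion of Theorem \ref{thm:local} does not extend to any higher dimension. Both examples are totally real, so they do not decide whether Theorem \ref{thm:angle} holds in $\C P^n$. We also leave open whether an isometry of a minimal surface in $\C P^2$ which belongs to no local flow must preserve $|\cos\theta|$.
\end{remark}

\end{document}
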